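\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Contagious sets in graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(G,r)$ be the smallest number of vertices that activate a whole graph $G$ under $r$-neighbour bootstrap percolation. Coja-Oghlan, Feige, Krivelevich and Reichman conjectured that $m(G,2)=O(n/d^2)$ for $d$-regular graphs without $4$-cycles. They obtained this bound for girth of order $\log\log d$, and the bound $O(n\log d/d^2)$ for girth~$7$. We determine the correct order for every girth that is at least $7$: in the worst case it is $n/(d^2\log d)$. For every $r\geq 3$ we prove that the absence of $4$-cycles already gives $m(G,r)=O(n/(d^{r/(r-1)}\log d))$, which is again of optimal order. Neither condition on the girth can be lowered.
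\end{abstract}

\section{Introduction}

In {\em $r$-neighbour bootstrap percolation}, which goes back to Chalupa, Leath and Reich~\cite{CLR}, some vertices of a graph $G$, called {\em seeds}, are active at the start. Any vertex with at least $r$ active neighbours then becomes active and stays so. We write $\cl{A}$ for the set of vertices that are eventually active when $A$ is the set of seeds. The set $A$ is {\em contagious} if $\cl{A}=V(G)$, and $m(G,r)$ denotes the smallest size of a contagious set. Throughout, $r\geq 2$ is fixed and
$$\gamma:=\frac{r}{r-1}.$$
A $d$-regular graph on $n$ vertices satisfies $m(G,r)\leq rn/(d+1)$, see~\cite{ABW,R}, and disjoint cliques attain this bound. Graphs that are locally sparse need far fewer seeds.

\medskip

{\bf Random graphs.}
In $G_{n,p}$ with average degree $d$, for a wide range of $d$, a random set of seeds becomes contagious when its size is of order $n/d^{\gamma}$, as shown by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}. Feige, Krivelevich and Reichman~\cite{FKR} proved that a careful choice saves exactly a logarithmic factor: the smallest contagious set typically has size $\Theta(n/(d^{\gamma}\ln d))$. Angel and Kolesnik~\cite{AK} later improved the constant in the lower bound.

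\medskip

{\bf Graphs without short cycles.}
Coja-Oghlan, Feige, Krivelevich and Reichman~\cite{CFKR} studied how much of this behaviour is forced by the girth alone. To our knowledge, their bounds are the best published ones.

\begin{thm}[\cite{CFKR}]\label{thm:old}
Let $G$ be a $d$-regular graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $G$ has girth larger than $2\log_2\log_2 d$, then $m(G,2)=O(n/d^2)$.
\item[(b)] If $G$ has no $4$-cycles and no $6$-cycles, then $m(G,2)=O(n\ln d/d^2)$.
\item[(c)] If $G$ has no $4$-cycles, then $m(G,2)=O(n/d^{7/4})$.
\end{enumerate}
\end{thm}

For larger $r$ they obtained $O(n/d^{\gamma})$ when the girth is $\Omega(\log\log d)$. They also conjectured that $O(n/d^2)$ holds in the setting of (c). This left the order of magnitude open for every girth: the bound in (b) misses the conjectured one by a factor $\ln d$, and even the bound in (a) exceeds the value for random graphs by such a factor. We close these gaps for girth at least $7$ when $r=2$, and for girth at least $5$ when $r\geq 3$.

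\begin{thm}\label{thm:main}
Let $g\geq 7$ if $r=2$, and let $g\geq 5$ if $r\geq 3$. The supremum of $m(G,r)/|V(G)|$ over all $d$-regular graphs $G$ of girth at least $g$ is $\Theta(1/(d^{\gamma}\ln d))$, where the implied constants depend only on $r$.
\end{thm}

Both conditions on $g$ are best possible. The graph $K_{d,d}$ has girth $4$ and only $2d$ vertices. The incidence graph of a projective plane of order $d-1$ has girth $6$ and fewer than $2d^2$ vertices, and it needs at least two seeds. The upper bound holds under weaker assumptions, so we state the two bounds separately.

\begin{thm}\label{thm:upper}
Let $G$ be a $d$-regular graph on $n$ vertices without $4$-cycles, where $d\geq 2$.
\begin{enumerate}
\item[(a)] If $r\geq 3$, then $m(G,r)=O_r(n/(d^{\gamma}\ln d))$.
\item[(b)] If $\eps>0$ and any two vertices are joined by at most $d^{1-\eps}$ paths of length three, then $m(G,2)=O_\eps(n/(d^2\ln d))$. In particular, $m(G,2)=O(n/(d^2\ln d))$ if $G$ has no $6$-cycles.
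\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
For every large enough $d$ and every $g$ there are $d$-regular graphs $G$ of girth at least $g$ with $m(G,r)=\Omega_r(|V(G)|/(d^{\gamma}\ln d))$.
\end{thm}

In a graph without $4$-cycles, two vertices are never joined by more than $d$ paths of length three. Thus Theorem~\ref{thm:upper} proves the conjecture from~\cite{CFKR}, with a factor $\ln d$ to spare, unless this trivial bound is almost attained. It also proves the analogue of the conjecture for every $r\geq 3$ without any further assumption. We do not settle the remaining case of the conjecture for $r=2$; see Section~\ref{sec:concluding}.

\medskip

{\bf Trees with independent branches.}
Our starting point is the work of Clemens, Kirsch and Mogge~\cite{CKM} on Connector-Breaker games. The bad vertices in Breaker's strategy there form the $2$-neighbour closure of a neighbourhood. For Connector, they certify the growth of such a closure by binary trees that are built level by level. Every node of the tree gets a vertex class of its own, so that different branches are independent, and they bound the number of trees that one edge can affect.

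We carry this scheme over to a deterministic graph, where all randomness has to come from the seeds. Every node of a $2(r-1)$-ary tree receives its own copy of a random construction, and we discard structures that interact with too many others. Independence of the branches then does the work that large girth does in Theorem~\ref{thm:old}(a).

Two more ideas come from~\cite{CFKR,FKR}. The first is that a single seed activates a connected set of vertices that each lack only one active neighbour; in~\cite{FKR} this is iterated over $\log\log d$ scales. The second is to choose seeds greedily so as to create many such vertices.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the properties of graphs without $4$-cycles that we need, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. In Section~\ref{sec:seeds} we state three lemmas and use them to choose the seeds for Theorem~\ref{thm:upper}. The lemmas are proved in Sections~\ref{sec:greedy} and~\ref{sec:supplies}. Section~\ref{sec:concluding} lists some open problems.

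\subsection{Notation and terminology}
We write $[k]=\{1,\ldots,k\}$ and $x_+=\max\{x,0\}$. For a vertex $v$ and a vertex set $P$, let $N(v)$ be the neighbourhood of $v$, let $N(P)=\bigcup_{z\in P}N(z)$, and let $d(v,P)=|N(v)\cap P|$. By $\partial P$ we denote the set of vertices outside $P$ with exactly one neighbour in $P$. A set $A$ is {\em closed} if $\cl{A}=A$. We put
$$s:=r-1,\qquad q:=d^{-1/s},\qquad a:=q/d=d^{-\gamma},$$
so that $dq^s=1$. We assume $\eps\leq 1/2$, and we set $\eps=1/2$ if $r\geq 3$. All asymptotic notation refers to $d\to\infty$ and is uniform in $n$, and constants may depend on $r$ and $\eps$. We write $f\lesssim g$ if $f\leq(\ln d)^Cg$ for such a constant $C$. Since $m(G,r)\leq n$, we may assume that $d$ is large.

\section{Preliminaries}\label{sec:prelim}

Let $T:=d^{1-\eps}$ if $r=2$, and $T:=d$ if $r\geq 3$. In both cases
\begin{equation}\label{eq:T}
T\leq d^{2-\eps}q.
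\end{equation}
We call a graph $G$ {\em admissible} if all its degrees lie in $[d-r,d]$, it has no $4$-cycles, and any two distinct vertices are joined by at most $T$ paths of length three.

In a graph without $4$-cycles, two distinct vertices have at most one common neighbour; we use this constantly. In particular, a path of length three with given ends is determined by either of its inner vertices. Hence the last condition is automatic for $r\geq 3$. If $6$-cycles are forbidden as well, then any two such paths share an inner vertex, so there are at most three of them. All graphs in Theorem~\ref{thm:upper} are therefore admissible.

\begin{lemma}\label{lem:paths}
Let $G$ be admissible.
\begin{enumerate}
\item[(P1)] The number of walks $(z,y,v,y',z')$ with $y\neq y'$ and given ends $z,z'$ is at most $d^2$ if $z=z'$, and at most $3dT$ otherwise.
\item[(P2)] Let $|Y|\leq t$ and $u\notin Y$. At most $t^2d^{1-\eps}$ vertices $y\in N(u)$ have a neighbour $y^*\neq u$ with $d(y^*,Y\setminus\{y\})\geq s$.
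\item[(P3)] Every subgraph of average degree at least $d/2$ has $\Omega(d^{\gamma+\eps})$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (P1), the vertices $y,y'$ determine $v$, which gives the first bound. Let $z\neq z'$. There are at most $d$ walks with $y=z'$ and at most $d$ walks with $v=z'$. In all other walks $(y,v,y',z')$ is a path, so there are at most $dT$ of them.

For (P2) with $s\geq 2$, at most $t^2$ vertices $y^*$ have two neighbours in $Y$, and each of them determines $y$. If $s=1$, then $u,y,y^*$ and a vertex of $Y$ form a path, which leaves at most $tT$ choices.

For (P3), pass to a subgraph of minimum degree at least $d/4$. It contains $\Omega(d^3)$ paths of length three from any one of its vertices. So it has $\Omega(d^3/T)$ vertices, and \eqref{eq:T} applies.
\end{proof}

\section{The lower bound}\label{sec:lower}

We repeat the counting argument of~\cite{CFKR,FKR} in the configuration model.

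\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $d$ and $g$, and let $n\to\infty$ through even numbers. A uniformly random perfect matching on $n$ groups of $d$ points gives a simple graph of girth at least $g$ with probability bounded away from zero~\cite{B}. Let $c=3^{-r-4}$, $t=\lfloor can\rfloor$, $x=t/n$ and $h=\lceil(r-1/\ln d)t\rceil$. A given set of $t$ vertices spans at least $h$ edges with probability at most
$$\frac{1}{h!}\left(\frac{t^2d^2}{2}\right)^h\left(\frac{2}{nd}\right)^h\leq(3xd)^h.$$
There are at most $(3/x)^t$ such sets, and $d^{-2}\leq 3xd<1$. So the probability that one of them spans $h$ edges is at most
$$\left(3^{r+1}x^sd^r(3xd)^{-1/\ln d}\right)^t\leq\left(8\cdot 3^{r+1}c^s\right)^t\leq 2^{-t}.$$
Hence some $d$-regular graph of girth at least $g$ has no such set. If it had a contagious set of size at most $t/(r\ln d)$, then its first $t$ active vertices would span at least $rt-t/\ln d$ edges, a contradiction.
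\end{proof}

\section{Choosing the seeds}\label{sec:seeds}

\subsection{Defining supplies}
Let $G$ be an admissible graph on a set $V$ of $n$ vertices, and set
$$R:=d^{\eps/(10r^2)},\qquad \delta:=R^{-1/5}.$$
We will use that $R^{8s+1}\leq d^{\eps}$ and $R^{5s}\leq d^{1/(4s)}$.

We want to imitate a random set of density $a$ while paying only one seed for every $k$ active vertices. To this end we keep a weighted family of $k$-sets, each of which can be activated by one further seed. Choosing these sets with probabilities proportional to their weights will serve as our random set.

\begin{dfn}
Consider a random triple $(S,W,w)$, where $S,W\subset V$ and $w$ assigns non-negative weights to the $k$-subsets of $V$. The sets of positive weight are called {\em packets}. Let
$$\nu(z):=\sum_{P\ni z}w(P),\qquad X(y):=\frac{\one[y\in W]}{q}\sum_{P:\,y\in\partial P}w(P).$$
The triple is a {\em $(k,\sigma,\eta)$-supply} if the following holds.
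\begin{enumerate}
\item[(S1)] For every packet $P$ there is a vertex $x_P$ with $P\subset\cl{S\cup\{x_P\}}$.
\item[(S2)] $\Exp|S|\leq\sigma an$, and $\Exp\nu(z)\leq a$ for every $z$.
\item[(S3)] $X(y)\leq R^4$ and $\Exp X(y)\leq 1$ for every $y$, and $\Exp\sum_yX(y)\geq(1-\eta)n$.
\item[(S4)] If $j\in[s]$ and $X_1,\ldots,X_j$ are independent copies of $X$, then
$$\Lambda(v):=\frac1d\sum_{y\in N(v)}\prod_{i=1}^jX_i(y)\quad\text{satisfies}\quad\Exp\sum_v(\Lambda(v)-1)_+\leq\delta^2n.$$
\end{enumerate}
\end{dfn}

Note that (S2) gives $\Exp\sum_Pw(P)\leq an/k$. The first lemma, which is the core of the proof, turns a supply into one with larger packets.

\begin{lemma}[Larger packets]\label{lem:step}
Let $1\leq k\leq\ln^7d$, $2\leq\ell\leq\ln^7d$ and $0<\theta\leq 1$ with $\theta^{s\ell}\geq 1/R$. If $G$ has a $(k,\sigma,\eta)$-supply, then it has an $(\ell,2s(\sigma+\theta/k),\eta')$-supply with $\eta'\lesssim\eta+\delta$.
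\end{lemma}

Once the packets are large, we can afford to sample them above the critical density.

\begin{lemma}[Sampling]\label{lem:sample}
Suppose that $G$ has a $(\lceil\ln^6d\rceil,O(1/\ln d),o(1))$-supply. Let $j=\max\{s-1,1\}$ and $p=(q\ln^5d)^j$. Then there are random sets $S,B\subset V$ such that every vertex of $B$ has at least $j$ neighbours in $\cl{S}$, every vertex lies in $B$ with probability at most $p$, and
$$\Exp|S|=O(an/\ln d),\qquad\Exp\sum_v|d(v,B)-pd|=o(pdn).$$
\end{lemma}

The rest of the seeds are chosen greedily.

\begin{lemma}[Greedy completion]\label{lem:greedy}
Let $K=\lceil\ln^2d\rceil$ and $A_0,Y\subset V$. Assume one of the following.
\begin{enumerate}
\item[(a)] $r\geq 3$, and every vertex of $Y$ has at least $s-1$ neighbours in $A_0$ and at least $Kd^{1/s}$ neighbours in $Y$.
\item[(b)] $r=2$, and there is a set $B$ such that every vertex of $B$ has a neighbour in $A_0$ and at least $d/100$ neighbours in $Y$, while every vertex of $Y$ has at least $2K^2$ neighbours in $B$.
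\end{enumerate}
Then $Y\subset\cl{A_0\cup S}$ for some set $S$ of size $O(an/\ln d)$.
\end{lemma}

Lemma~\ref{lem:greedy} is proved in Section~\ref{sec:greedy}, and the other two in Section~\ref{sec:supplies}. We first show how they fit together.

\subsection{The strategy}

\begin{prop}\label{prop:fraction}
Every admissible graph on $n$ vertices has a set of $O(an/\ln d)$ seeds that activates at least $n/15$ vertices.
\end{prop}

\begin{proof}
{\bf Stage I: growing the packets.}
Taking $S=\varnothing$, $W=V$ and $w(\{z\})=a$ for all $z$ gives a $(1,0,r/d)$-supply. Let $J=\lceil\log_2\ln d\rceil$ and $\ell_{J+1}=1$. For $i=J,J-1,\ldots,0$ we apply Lemma~\ref{lem:step} with $k=\ell_{i+1}$, $\ell=\ell_i$ and $\theta=(4s)^{-i}$, where
$$\ell_i=\left\lfloor\frac{\ln R}{is\ln(4s)}\right\rfloor\ \text{ for } i\in[J],\qquad\ell_0=\lceil\ln^6d\rceil.$$
The result is an $(\ell_0,\sigma,\eta)$-supply with $\eta\leq(\ln d)^{O(J)}\delta=o(1)$ and
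$$\sigma=\sum_{i=0}^J\frac{(2s)^{i+1}(4s)^{-i}}{\ell_{i+1}}=O\left(2^{-J}+\sum_{i<J}\frac{i+1}{2^i\ln d}\right)=O\left(\frac1{\ln d}\right).$$
So Lemma~\ref{lem:sample} applies. Let $p$ be as in that lemma and put $D=pd$.

\medskip

{\bf Stage II for $r=2$.}
Here $D=\ln^5d$. By Markov's inequality we can fix $S$ and $B$ with $|S|=O(an/\ln d)$ and $\sum_v|d(v,B)-D|=o(Dn)$. Then $|B|\leq 2Dn/d$, and at least $n/2$ vertices $y$ have at least $D/2$ neighbours in $B$. For each such $y$ keep $\lceil D/2\rceil$ pairs $(y,z)$ with $z\in N(y)\cap B$.

Now repeatedly discard a first coordinate that lies in fewer than $D/20$ pairs, or a second coordinate that lies in fewer than $d/100$ pairs, together with these pairs. At least $Dn/4-Dn/20-Dn/50\geq Dn/6$ pairs survive. Their first coordinates form a set $Y$ with $|Y|\geq n/6$. By Lemma~\ref{lem:greedy}(b), applied with $A_0=\cl{S}$ and the surviving second coordinates, $O(an/\ln d)$ further seeds activate $Y$.

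\medskip

{\bf Stage II for $r\geq 3$.}
Here $D\geq d^{1/s}\ln^5d$. Take two independent outcomes $(S_1,B_1)$ and $(S_2,B_2)$ of Lemma~\ref{lem:sample}. By independence and Markov's inequality we can fix them so that, for $c\in[2]$, we have $|S_c|=O(an/\ln d)$ and
$$\sum_v|d(v,B_c)-D|=o(Dn),\qquad\sum_{y\in B_{3-c}}|d(y,B_c)-D|=o(pDn).$$
Then $|B_c|=(1+o(1))pn$, and $B_1\times B_2$ contains $(1+o(1))pDn$ adjacent pairs. Discard the $o(pDn)$ pairs in which a vertex has more than $2D$ neighbours in the other set. Then repeatedly discard a first or second coordinate that lies in fewer than $D/4$ pairs, together with these pairs.

At least $pDn/3$ pairs survive. Their vertices form a set $Y$ with $|Y|\geq pn/6$ that induces minimum degree at least $D/4$. By Lemma~\ref{lem:greedy}(a) with $A_0=\cl{S_1\cup S_2}$, we can activate $Y$ with $O(an/\ln d)$ further seeds. Finally, we have $\sum_vd(v,Y)\geq Dn/7$ and $d(v,Y)\leq 2D+\sum_c|d(v,B_c)-D|$. Since $r=o(D)$, at least $n/15$ vertices have $r$ neighbours in $Y$.
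\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $A\neq V$ be closed, and let $U=V\setminus A$. Every vertex of $U$ has at most $s$ neighbours in $A$, so $G[U]$ is admissible. By Proposition~\ref{prop:fraction}, $O(a|U|/\ln d)$ seeds activate at least $|U|/15$ vertices of $U$. We start with $A=\varnothing$ and repeat this, taking the closure in $G$ after each round. The sizes of the sets $U$ decrease geometrically, so we use $O(an/\ln d)$ seeds in total.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Analysis of the greedy algorithm}\label{sec:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
In case (a) put $B=Y$, $L=Kd^{1/s}$ and $M=1$. In case (b) put $L=d/100$ and $M=K$. In both cases every vertex of $B$ has at least $L$ neighbours in $Y$, every vertex of $Y$ has at least $s-1$ neighbours in $A_0$, and $MLd=\Theta(Kd^{\gamma})$.

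For a closed set $A\supset A_0$, let $H$ consist of the vertices of $Y$ that lie in $A$ or have $s$ neighbours in $A$. Let $\psi(v)=r$ for $v\in A$ and $\psi(v)=d(v,A)$ otherwise. Define
$$\Phi(A):=\sum_{v\in V}\Big(\psi(v)+\ln\big(1+d(v,H)\big)\Big).$$
Every summand is non-decreasing in $A$, and $0\leq\Phi(A)=O(n\ln d)$. So it suffices to show that, whenever $Y\not\subset A$, one new seed increases $\Phi$ by $\Omega(MLd)$.

Let $t_0=\max_{v\notin A}d(v,H\setminus A)$ and $t=\max\{t_0,1\}$. If $t_0\geq 1$, the new seed $x$ is a vertex attaining this maximum. Otherwise $x$ is any vertex of $Y\setminus A$. Either way, $t$ vertices of $Y\setminus A$ become active, namely neighbours of $x$ or $x$ itself. In case (b) each of them activates at least $K^2$ of its neighbours in $B\setminus(A\cup\{x\})$, and these are all distinct. Thus, in both cases, the set $Z^*:=\cl{A\cup\{x\}}\setminus A$ contains at least $tM^2$ vertices of $B$.

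\medskip

{\bf Case 1 ($tM>L/10$):}
Here $|Z^*|\geq ML/10$. The sum of the values $\psi(v)$ grows by at least $|Z^*|$ plus the number of edges from $Z^*$ to the vertices that are still inactive. If $G[Z^*]$ has average degree below $d/2$, there are at least $|Z^*|d/3$ such edges. Otherwise $|Z^*|=\Omega(d^{\gamma+\eps})$ by (P3). Both alternatives give a gain of $\Omega(MLd)$.

\medskip

{\bf Case 2 ($tM\leq L/10$):}
Fix $Z\subset Z^*\cap B$ with $|Z|=tM$. A vertex $z\in Z$ has at most $t+s$ neighbours in $H$, and fewer than $|Z|$ of its neighbours are adjacent to another vertex of $Z$. So it has at least $L/2$ neighbours $y\in Y\setminus H$ with $N(y)\cap Z=\{z\}$. All of them join $H$ in this step, and each has at least $d/2$ neighbours $v\notin A\cup\{z\}$.

Let $\Delta(v)$ be the number of these triples $(z,y,v)$ that end in $v$. Then $\sum_v\Delta(v)\geq tMLd/4$. If $\Delta(v)>0$, then $d(v,H)$ grows by at least $\Delta(v)$, starting from at most $t+s$. In case (a) we have $\Delta(v)\leq|Z|=t$. In case (b), Property (P1) and $TK=o(d)$ give
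$$\sum_v\Delta(v)(\Delta(v)-1)\leq 3dT(tK)^2\leq t\sum_v\Delta(v).$$
Hence $\sum_v\Delta(v)^2\leq 2t\sum_v\Delta(v)$ in both cases. By the Cauchy--Schwarz inequality, $\Phi$ grows by at least
$$\sum_v\frac{\Delta(v)}{t+r+\Delta(v)}\geq\frac{\big(\sum_v\Delta(v)\big)^2}{\sum_v\Delta(v)(t+r+\Delta(v))}\geq\frac{\sum_v\Delta(v)}{3t+r}=\Omega(MLd).\qedhere$$
\end{proof}

\section{Building and sampling supplies}\label{sec:supplies}

The first three subsections prove Lemma~\ref{lem:step}. The new packets will be paths on $\ell$ vertices, each vertex having $s$ neighbours in sampled old packets.

\subsection{States and chains}
Take $2s$ independent copies $(S_{c,i},W_{c,i},w_{c,i})$ of the given supply, where $c\in[2]$ and $i\in[s]$. Let $X_{c,i}$ be the associated functions, and put
$$\Pi_c(y):=\prod_{i=1}^sX_{c,i}(y),\qquad\Lambda_c(v):=\frac1d\sum_{y\in N(v)}\Pi_c(y).$$
Then $\Exp\Pi_c(y)\leq 1$ and $\Exp\Lambda_c(v)\leq 1$, and (S4) implies
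\begin{equation}\label{eq:tail}
\Exp\sum_v\Lambda_c(v)\one[\Lambda_c(v)>1+\delta]\leq 2\delta n.
\end{equation}

A {\em coin} is a triple $(c,i,P)$ such that $P$ is a packet of the copy $(c,i)$. Its weight is $w_{c,i}(P)$. The coin {\em fits} a vertex $y$ if $y\in W_{c,i}\cap\partial P$, and then its {\em anchor} at $y$ is the neighbour of $y$ in $P$. The coins of one copy that fit $y$ have total weight $qX_{c,i}(y)\leq qR^4$.

A {\em state} $\xi$ of {\em side} $c$ consists of a vertex $y$ with $\Lambda_{3-c}(y)\leq 1+\delta$ and, for each $i\in[s]$, a coin $(c,i,P_i)$ that fits $y$, such that the $s$ anchors are distinct. Its weight $\omega(\xi)$ is the product of the weights of its coins. Thus
\begin{equation}\label{eq:atom}
\text{the states of side $c$ at $y$ have total weight at most }\Pi_c(y)/d\leq R^{4s}/d.
\end{equation}
Two states are {\em adjacent} if they have different sides, their vertices are adjacent, and neither vertex is an anchor of the other state. By~\eqref{eq:atom}, the states adjacent to a given state have total weight at most $1+\delta$.

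A {\em chain} is a sequence $Q=(\xi_1,\ldots,\xi_\ell)$ in which consecutive states are adjacent. Its {\em mass} is
$$\mu(Q):=(1+\delta)^{-(\ell-1)}\prod_{h=1}^{\ell}\omega(\xi_h).$$
This is the path measure of a killed Markov chain that starts from $\omega$ and moves to an adjacent state $\xi'$ with probability $\omega(\xi')/(1+\delta)$. It is invariant under reversal, and the chains with $\xi_h=\xi$ have total mass at most $\omega(\xi)$.

Let $y_h$ be the vertex of $\xi_h$, and let $Y_h$ be the union of its packets. Put $Y=\bigcup_hY_h$ and $t=sk\ell$, so that $|Y|\leq t\lesssim 1$. A state is {\em internal} to $Q$ if all its coins occur in $Q$, and {\em fresh} if none of them does. We call $Q$ {\em generic} if
\begin{enumerate}
\item[(G1)] $y_h\notin Y$ for all $h$, and $y_h\notin N(Y_i)$ whenever $|h-i|\geq 2$;
\item[(G2)] for all $h$, no internal state other than $\xi_{h-1}$ and $\xi_{h+1}$ is adjacent to $\xi_h$.
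\end{enumerate}
By (G1), a generic chain has $\ell$ distinct vertices and $s\ell$ distinct coins.

\begin{clm}\label{clm:mass}
The expected total mass of the generic chains lies between $(1-O(\ell(\eta+\delta)))2n/d$ and $2n/d$.
\end{clm}

\begin{proof}
Let $\mu_h$ be the total mass of sequences of $h$ consecutively adjacent states, defined as above with $h$ in place of $\ell$. Then $\mu_1\geq\mu_2\geq\ldots$, and $\Exp\mu_1\leq 2n/d$ by~\eqref{eq:atom}.

To bound $\mu_2$, note that independence and (S3) give
$$\Exp\sum_y\sum_{y'\in N(y)}\frac{\Pi_1(y)\Pi_2(y')}{d^2}\geq\left(1-\frac rd-2s\eta\right)\frac nd.$$
The left side is the expected weight of all choices of $s$ coins of side $1$ at $y$ and $s$ coins of side $2$ at $y'$. The choices with $\Lambda_2(y)>1+\delta$ or $\Lambda_1(y')>1+\delta$ contribute at most $4\delta n/d$, by~\eqref{eq:tail} and independence. Requiring two anchors to coincide replaces a factor $q^2$ by at most $da^2$, by (S2). Requiring an anchor to equal $y$ or $y'$ replaces a factor $q$ by at most $a$. So such choices contribute $O(n/d^2)$. Hence $\Exp\mu_2\geq(1-O(\eta+\delta))2n/d$. The mass killed in any step is at most $\mu_1-\mu_2$, and so $\Exp\mu_\ell\geq(1-O(\ell(\eta+\delta)))2n/d$.

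It remains to show that the non-generic chains have mass at most $\delta\mu_1$. By~\eqref{eq:atom}, given $\xi_1,\ldots,\xi_{h-1}$, the vertex $y_h$ falls into a given set $F$ with probability at most $|F|R^{4s}/d$.

Let $i<h$. The event $y_h\in Y_i$ leaves at most $t$ choices for $y_h$. So does the event $y_h\in N(Y_i)$, provided that $y_{h-1}\notin Y_i$. Together with reversal, this shows that (G1) fails for mass $\lesssim\mu_1R^{4s}/d$.

Now assume (G1), and let an internal state $\xi^*$ at a vertex $y^*$ violate (G2) for $\xi_h$. Its coins come from states $\xi_i$ with $i-h$ odd. If $y^*=y_{h\pm1}$, then (G1) forces $\xi^*=\xi_{h\pm1}$. So $y^*\neq y_{h\pm1}$, and there are three possibilities.

If all coins of $\xi^*$ come from states before $\xi_h$, we apply (P2) to $u=y_{h-1}$ and $\bigcup_{i<h}Y_i$. It leaves at most $t^2d^{1-\eps}$ choices for $y_h$, so this has mass $\lesssim\mu_1R^{4s}d^{-\eps}$. If all coins come from states after $\xi_h$, we reverse the chain.

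Otherwise $\xi^*$ has a coin from a state before $\xi_h$ and a coin from some $\xi_i$ with $i>h$. Given $\xi_1,\ldots,\xi_h$, there are at most $t$ choices for $y^*$, as it is a common neighbour of $y_h$ and an earlier packet vertex. The coins fitting one of these choices have total weight $\lesssim qR^4$. Given $\xi_1,\ldots,\xi_{i-1}$, a fixed coin of weight $w$ occurs in $\xi_i$ with probability at most $kw(qR^4)^{s-1}$, because $y_i$ is a common neighbour of $y_{i-1}$ and the anchor. So this possibility has mass $\lesssim\mu_1R^{4s}/d$.

Since $R^{4s}d^{-\eps}\leq 1/R$, the claim follows.
\end{proof}

\subsection{Clean chains}
Given the $2s$ copies, we {\em select} each coin of weight $w$ independently with probability $\min\{1,\theta w\}$. For coins that occur in states, this probability is $\theta w$. A state is selected if all its coins are. A chain is selected if it is generic and all its coins are selected. A selected chain is {\em clean} if
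\begin{enumerate}
\item[(C1)] each of its states lies on at most $R$ selected chains;
\item[(C2)] each of its vertices carries at most $R$ selected states;
\item[(C3)] each of its coins occurs in at most $R^{4s-3}/q$ selected states.
\end{enumerate}

\begin{clm}\label{clm:clean}
Fix the $2s$ copies and a generic chain $Q$. Conditioned on $Q$ being selected, the probability that it is not clean is $\lesssim 1/R$.
\end{clm}

\begin{proof}
The coins outside $Q$ are still selected independently. Hence the expected number of selected states at any vertex is at most $2(\ell+qR^4)^s\lesssim 1$, and Markov's inequality deals with (C2).

For (C3), fix a coin of $Q$. The expected number of selected states that use this coin and no other coin of $Q$ is at most $kd(qR^4)^{s-1}=kR^{4s-4}/q$. States that use two coins of $Q$ sit at one of the at most $t^2$ vertices with two neighbours in $Y$, so we expect $\lesssim 1$ of them to be selected. Markov's inequality applies again.

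For (C1), define a {\em return} to be a sequence $\xi'_0,\ldots,\xi'_j$ of consecutive states of a selected chain, with $j\geq 1$, such that
\begin{itemize}
\item $\xi'_0=\xi_h$ for some $h$, and $\xi'_1\notin\{\xi_{h-1},\xi_{h+1}\}$;
\item $\xi'_1,\ldots,\xi'_{j-1}$ are fresh, and $\xi'_j$ is not.
\end{itemize}
The coins along a return are distinct. Each fresh step multiplies the expected number of selected sequences by at most $1+\delta$, and $(1+\delta)^\ell\leq 2$. So, for each $i<j$, the expected number of selected candidates for $\xi'_0,\ldots,\xi'_i$ is at most $2\ell$.

Suppose that $\xi'_j$ is not internal, and fix $\xi'_0,\ldots,\xi'_{j-1}$. The state $\xi'_j$ has an anchor in $Y$ that differs from the vertex of $\xi'_{j-1}$. This leaves at most $t$ choices for the vertex of $\xi'_j$. The state also needs a selected coin outside $Q$. Hence we expect $\lesssim qR^4$ such returns.

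Suppose that $\xi'_j$ is internal. Then $j\geq 2$ by (G2). Fix $\xi'_0,\ldots,\xi'_{j-2}$, and let $u$ be the vertex of $\xi'_{j-2}$. The chain containing the return satisfies (G1), so $u$ is neither the vertex nor an anchor of $\xi'_j$. By (P2), applied to $Y\setminus\{u\}$, there are at most $t^2d^{1-\eps}$ choices for the vertex of the fresh state $\xi'_{j-1}$. By~\eqref{eq:atom}, such a return exists with probability $\lesssim R^{4s}d^{-\eps}$.

Altogether, a return exists with probability $\lesssim 1/R$. If there is none, then every selected chain through a state of $Q$ consists of a segment of $Q$, in one of its two directions, extended at its ends by fresh states. The expected number of selected chains of this form is at most $4\ell^3$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The new supply}
We identify a generic chain with its vertex set where convenient. Let
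$$\rho:=\frac{q}{2\ell\,\theta^{s\ell}(1+\delta)^\ell}\leq qR,$$
and let $w'(P)$ be $\rho$ times the number of clean chains with vertex set $P$. Let $S'$ consist of all sets $S_{c,i}$ and one vertex $x_P$, as in (S1), for every selected coin. Put
$$W^\circ:=\{y:\Lambda_1(y),\Lambda_2(y)\leq 1+\delta\},\qquad X^\circ(y):=\frac{\one[y\in W^\circ]}{q}\sum_{P:\,y\in\partial P}w'(P),$$
and $W':=\{y\in W^\circ:X^\circ(y)\leq R^4\}$. We show that $(S',W',w')$, with its functions $\nu'$ and $X'$, is the required supply. We write $\Exp'$ and $\Prob'$ for expectation and probability conditioned on the $2s$ copies. Every generic chain satisfies
\begin{equation}\label{eq:rho}
\frac{\rho}{q}\,\Prob'(Q\text{ is selected})=\frac{\mu(Q)}{2\ell(1+\delta)}.
\end{equation}

{\bf Properties (S1) and (S2):}
The set $S'$ activates all anchors of a selected chain. If we add $y_1$ as a seed, then $y_2,\ldots,y_\ell$ become active in turn, since $y_h$ is not one of the $s$ anchors of $\xi_{h+1}$. Moreover, $\Exp|S'|\leq 2s(\sigma+\theta/k)an$. By~\eqref{eq:atom} and~\eqref{eq:rho}, $\rho$ times the conditional expectation of the number of selected chains through $z$ is at most
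\begin{equation}\label{eq:nu}
\frac{a(\Pi_1(z)+\Pi_2(z))}{2(1+\delta)}.
\end{equation}
Hence $\Exp\nu'(z)\leq a$.

\medskip

{\bf First moments:}
Let $b(y)$ be the value that $\Exp'X^\circ(y)$ would have if we used all selected chains instead of the clean ones. Summing~\eqref{eq:nu} over $z\in N(y)$ shows that
$$\Exp'X'(y)\leq\Exp'X^\circ(y)\leq b(y)\leq\one[y\in W^\circ]\,\frac{\Lambda_1(y)+\Lambda_2(y)}{2(1+\delta)}\leq 1.$$
Every generic chain has $\ell(d-r-2\ell)\leq|\partial Q|\leq\ell d$. By~\eqref{eq:tail} and independence, the restriction to $W^\circ$ removes an expected total of $O(\delta n)$. Thus~\eqref{eq:rho} and Claims~\ref{clm:mass} and~\ref{clm:clean} give
\begin{equation}\label{eq:first}
\Exp\sum_yb(y)\geq\big(1-O(\ell(\eta+\delta))\big)n,\qquad\Exp\sum_y\big(b(y)-X^\circ(y)\big)\lesssim\frac nR.
\end{equation}

{\bf Second moments:}
Generic chains without a common coin are selected independently. Therefore
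\begin{equation}\label{eq:second}
\Exp'[X^\circ(y)X^\circ(y')]\leq b(y)b(y')+\kappa(y,y').
\end{equation}
Here $\kappa(y,y')$ is $(\rho/q)^2$ times the conditional expectation of the number of pairs $(Q,Q')$ of clean chains that have a common coin and satisfy $y\in\partial Q$ and $y'\in\partial Q'$.

By (C1)--(C3), a vertex lies on at most $R^2$ clean chains, and a clean chain shares a coin with $\lesssim R^{4s-2}/q$ clean chains. By~\eqref{eq:rho}, $(\rho/q)^2$ times the expected number of clean chains is at most $Rn/d$. We count the pairs by first choosing $Q$, and we distinguish whether the neighbour $z\in Q$ of $y$ equals the neighbour $z'\in Q'$ of $y'$. For $y=y'$ this gives
\begin{equation}\label{eq:diag}
\Exp\sum_y\kappa(y,y)\lesssim\frac{Rn}{d}\left(R^2d+\frac{R^{4s-2}}{q}\right)\lesssim R^3n.
\end{equation}
For $y\neq y'$, Property (P1) and~\eqref{eq:T} give
\begin{equation}\label{eq:offdiag}
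\Exp\sum_v\sum_{\substack{y,y'\in N(v)\\ y\neq y'}}\kappa(y,y')\lesssim\frac{Rn}{d}\left(R^2d^2+\frac{R^{4s-2}}{q}\,dT\right)\lesssim R^{4s}d^{2-\eps}n.
\end{equation}

{\bf Property (S3):}
We have $X^\circ(y)-X'(y)\leq X^\circ(y)^2/R^4$. So~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:diag} yield
\begin{equation}\label{eq:loss}
\Exp\sum_y\big(b(y)-X'(y)\big)\lesssim\frac nR.
\end{equation}
With the first bound in~\eqref{eq:first}, this proves (S3) for some $\eta'\lesssim\eta+\delta$.

\medskip

{\bf Property (S4):}
Take $j\leq s$ independent copies of the whole construction, with functions $X'_i,b_i,\kappa_i$. Now let $\Exp'$ denote conditioning on all copies of the old supply. Let $\Lambda$ be as in (S4), and put
$$\bar b(v):=\frac1d\sum_{y\in N(v)}\prod_ib_i(y)\leq 1.$$
We have $\Exp'[X'_i(y)X'_i(y')]\leq R^4$. Replacing one factor at a time and using~\eqref{eq:second}, we obtain
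\begin{align*}
\Exp'\Lambda(v)^2-\bar b(v)^2&\leq\frac{R^{4s}}{d}+\frac{R^{4s}}{d^2}\sum_{\substack{y,y'\in N(v)\\ y\neq y'}}\sum_i\kappa_i(y,y'),\\
0\leq\bar b(v)-\Exp'\Lambda(v)&\leq\frac1d\sum_{y\in N(v)}\sum_i\big(b_i(y)-\Exp'X'_i(y)\big).
\end{align*}
Since $(\Lambda-\bar b)^2=(\Lambda^2-\bar b^2)+2\bar b(\bar b-\Lambda)$, the bounds~\eqref{eq:offdiag} and~\eqref{eq:loss} imply
$$\Exp\sum_v\big(\Lambda(v)-\bar b(v)\big)^2\lesssim R^{8s}d^{-\eps}n+\frac nR\lesssim\frac nR.$$
By the Cauchy--Schwarz inequality, $\Exp\sum_v(\Lambda(v)-1)_+\lesssim R^{-1/2}n$. This is at most $\delta^2n=R^{-2/5}n$ for large $d$, and Lemma~\ref{lem:step} is proved.\hfill$\Box$

\subsection{Sampling the last supply}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $k=\lceil\ln^6d\rceil$ and $\theta=\ln^5d$, so that $p=(\theta q)^j$. Take $j$ independent copies $(S_i,W_i,w_i)$ of the supply. Select each packet $P$ of the $i$-th copy independently with probability $\min\{1,\theta w_i(P)\}$. Let $S$ consist of the sets $S_i$ and the vertices $x_P$ of the selected packets. Then $\Exp|S|=O(an/\ln d)$.

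Let $I_i(y)$ indicate that $y\in W_i\cap\partial P$ for a selected packet $P$ of the $i$-th copy. Let $B^\circ$ be the set of all $y$ with $\prod_iI_i(y)=1$. By (S3), $\Prob(y\in B^\circ)\leq p$.

Condition on the $j$ copies. Since $\theta qR^4=o(1)$, the mean of $I_i(y)$ is $(1-o(1))\theta qX_i(y)$. So the mean of $d(v,B^\circ)$ is $(1-o(1))pd\Lambda(v)$, where $\Lambda$ is as in (S4). By (S3) and (S4) we have $\Exp\sum_v|\Lambda(v)-1|=o(n)$.

For $y\neq y'$, the covariance of $I_i(y)$ and $I_i(y')$ is at most $\theta$ times the total weight of the packets $P$ with $y,y'\in\partial P$. The covariance of $\prod_iI_i(y)$ and $\prod_iI_i(y')$ is at most $(\theta qR^4)^{j-1}$ times the sum of these bounds over $i$. By (P1), one packet is counted for at most $kd^2+3k^2dT$ triples $(v,y,y')$ with distinct $y,y'\in N(v)$. Hence the conditional variances of the degrees $d(v,B^\circ)$ have expected sum at most
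$$pdn+j(\theta qR^4)^{j-1}\,\frac{\theta an}{k}\,(kd^2+3k^2dT)=pdn\left(1+jR^{4(j-1)}\Big(1+\frac{3kT}{d}\Big)\right).$$
For $r=2$ the last factor is bounded, while $pd=\theta\to\infty$. For $r\geq 3$ it is $\lesssim R^{4s}$, while $pd\geq d^{1/s}$. In both cases the sum is $o(p^2d^2n)$, and the Cauchy--Schwarz inequality gives
$$\Exp\sum_v|d(v,B^\circ)-pd|=o(pdn).$$

Finally, let $B$ consist of the vertices of $B^\circ$ with at least $j$ neighbours in $\cl{S}$. For a vertex of $B^\circ\setminus B$, two of the $j$ packets that put it into $B^\circ$ contain the same neighbour of that vertex. By (S2), the expected number of such vertices is $O(nd(\theta a)^2(\theta q)^{j-2})=O(pn/d)$. Removing them changes the expected sum above by $O(pn)$, which is negligible.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

{\bf Many paths of length three.}
The conjecture from~\cite{CFKR} for $r=2$ is now reduced to graphs in which some two vertices are joined by $d^{1-o(1)}$ paths of length three. Our proof does not cover them, and the bound $O(n/(d^2\ln d))$ is false for them in general. Incidence graphs of projective planes are the main examples. For these the conjecture says that every finite projective plane is generated, under joins and intersections, by a bounded number of points and lines. We do not know whether this is true.

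\medskip

{\bf Allowing some $4$-cycles.}
For $r\geq 3$ one may replace the absence of $4$-cycles by a bound $\Delta$ on the number of common neighbours of two vertices. Such a bound only guarantees about $d^2/\Delta$ vertices in each component. Does Theorem~\ref{thm:upper}(a) remain true whenever $\Delta\leq d^{2-\gamma-\eps}$?

\medskip

{\bf The constant factor.}
We have made no attempt to optimize the constants in Theorem~\ref{thm:main}. It would be interesting to know whether the best constant depends on $g$.

\begin{thebibliography}{9}

\bibitem{ABW}
E.~Ackerman, O.~Ben-Zwi and G.~Wolfovitz, \emph{Combinatorial model and bounds for target set selection}, Theoret. Comput. Sci. \textbf{411} (2010), 4017--4022.

\bibitem{AK}
O.~Angel and B.~Kolesnik, \emph{Large deviations for subcritical bootstrap percolation on the Erd\H{o}s--R\'enyi graph}, J. Stat. Phys. \textbf{185} (2021), Article~8.

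\bibitem{B}
B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem{CLR}
J.~Chalupa, P.~L.~Leath and G.~R.~Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{CKM}
D.~Clemens, L.~Kirsch and Y.~Mogge, \emph{Connector-Breaker games on random boards}, Electron. J. Combin. \textbf{28}(3) (2021), P3.10.

\bibitem{CFKR}
A.~Coja-Oghlan, U.~Feige, M.~Krivelevich and D.~Reichman, \emph{Contagious sets in expanders}, Proceedings of the 26th ACM-SIAM Symposium on Discrete Algorithms (2015); arXiv:1306.2465.

\bibitem{FKR}
U.~Feige, M.~Krivelevich and D.~Reichman, \emph{Contagious sets in random graphs}, Ann. Appl. Probab. \textbf{27} (2017), 2675--2697.

\bibitem{JLTV}
S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier, \emph{Bootstrap percolation on the random graph $G_{n,p}$}, Ann. Appl. Probab. \textbf{22} (2012), 1989--2047.

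\bibitem{R}
D.~Reichman, \emph{New bounds for contagious sets}, Discrete Math. \textbf{312} (2012), 1812--1814.

\end{thebibliography}

\end{document}
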